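\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{ques}{Question}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the lower order terms in the growth of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $\beta(n)$ of elements in the ball of radius $n$ in a Cayley graph of a nilpotent group.
Stoll showed that $\beta(n)=c_dn^d+O(n^{d-1})$ for $2$-step groups.
Duchin and Shapiro proved that $\beta$ is eventually a quasi-polynomial for the $3$-Heisenberg group, and asked which of its coefficients can oscillate.

For torsion free $2$-step groups with infinite cyclic commutator subgroup, in particular for Heisenberg groups of all dimensions, we show that $\beta(n)=c_dn^d+c_{d-1}n^{d-1}+o(n^{d-1})$ for every generating set.
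This expansion cannot be continued in general: for the $3$-Heisenberg group, the coefficient of $n^2$ can oscillate with an arbitrarily large period.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Gamma$ be a nilpotent group with a finite symmetric generating set $S$, and let $\beta_S(n)$ be the number of elements of word length at most $n$.
Pansu \cite{pan} proved that $\beta_S(n)\sim c_dn^d$, where $c_d$ is the volume of the unit ball of the asymptotic cone.
Error terms with a power saving were obtained by Breuillard and Le Donne \cite{bre}.
For $2$-step groups, Stoll \cite{sto2} had shown the sharp estimate
$$\beta_S(n)=c_dn^d+O(n^{d-1}).$$

More is known for the discrete $3$-Heisenberg group $H_3(\Z)$.
Duchin and Shapiro \cite{ds} proved that its growth series is rational for every $S$.
Hence for all large $n$,
\begin{equation}\label{eqquasi}
\beta_S(n)=c_4n^4+c_3(n)n^3+c_2(n)n^2+c_1(n)n+c_0(n),
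\end{equation}
where the $c_i(n)$ are periodic.
For the standard generators, Shapiro's computation \cite{sha} shows that $c_0$ is the only non-constant coefficient.
Among the problems at the end of \cite{ds} is the following.

\begin{ques}[Duchin--Shapiro]\label{ques1}
Which coefficients in (\ref{eqquasi}) can oscillate?
Is $c_3$ always constant, and if so, is it a kind of surface area?
Is $c_0$ the only coefficient which can be non-constant?
\end{ques}

The question on the second coefficient makes sense for higher Heisenberg groups as well, although their growth series can be transcendental by Stoll \cite{sto1}.
We answer it in that generality.

\begin{thm}[Precisely in Theorem \ref{thmneo}]\label{thm1}
Let $\Gamma$ be a finitely generated torsion free $2$-step nilpotent group with $[\Gamma,\Gamma]\cong\Z$, and $d$ its degree of growth.
For every finite symmetric generating set $S$, there is a constant $c_{d-1}$ such that
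$$\beta_S(n)=c_dn^d+c_{d-1}n^{d-1}+o(n^{d-1}).$$
\end{thm}

The constant $c_{d-1}$ is the integral, over the unit sphere of the asymptotic cone, of a density determined by $S$.
On the other hand, the last part of Question \ref{ques1} has a negative answer.

\begin{thm}\label{thm2}
For every integer $m>1$ coprime to $6$, there is a finite symmetric generating set of $H_3(\Z)$ for which the least period of $c_2(n)$ is a multiple of $m$.
\end{thm}

Thus $\beta_S$ always agrees with a polynomial up to $O(n^2)$ for $H_3(\Z)$, and this cannot be improved to $o(n^2)$.

\begin{rmk}
We count the ball along the cosets of the commutator direction. The scheme for Theorem \ref{thm1} is as follows.
\begin{enumerate}
\item Split each coset into arithmetic progressions, and show that the ball fills each progression almost up to its highest point.
\item Express the highest point as the value of an integer quadratic program of fixed size.
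\item Compare it with the real quadratic program, up to $o(n)$.
\item Remove the dependence on the residue class of $n$, by multiplying with the last letter of an optimal word.
\end{enumerate}
The second step uses that $[\Gamma,\Gamma]$ has rank one. We do not know whether Theorem \ref{thm1} holds for all $2$-step groups.
\end{rmk}

\begin{rmk}
The reduction to words with boundedly many syllables is in the spirit of \cite{sto2} and \cite{ds}, and the third step is a quadratic analogue of Gomory's theorem \cite{gom} on integer linear programs.
Theorem \ref{thm2} relies on the fact that conjugating a long subword by one letter changes the central coordinate by an amount of order $n$.
Shapiro and Stein \cite{ss} and Tashiro \cite{tas} used this move to correct central errors at bounded cost.
Here the oscillation comes from the residue class of that amount.
\end{rmk}

\section{Words and the limit shape}\label{sec2}

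In Sections \ref{sec2}--\ref{sec4}, $\Gamma$ and $S$ are as in Theorem \ref{thm1}.
We add the identity to $S$, so that the ball of radius $n$ is $S^n$.

\subsection{Coordinates}

In suitable exponential coordinates, the Mal'cev completion of $\Gamma$ is $\R^r\times\R$ with the product
$$(x,z)(x',z')=\left(x+x',\,z+z'+\tfrac12\omega(x,x')\right),$$
where $\omega$ is a non-zero alternating form which is integral on $\Z^r$.
Moreover $\Gamma\subset\Z^r\times\frac12\Z$, and the elements of $\Gamma$ over each $x\in\Z^r$ form a coset of $\{0\}\times\Z$.
We call $x$ the {\it projection} and $z$ the {\it height}.
We have $d=r+2$.

If a word $w$ has length $n$ and represents $(x,z)$, we write $z(w)=z$, and call $\hat w=(x,n)$ its {\it content}.
We apply $\omega$ to words through their projections.
A {\it syllable} of $w$ is a maximal subword which is a power of one letter.
The group law gives
$$z(w_1yw_2)=z(w_1w_2)+z(y)+\tfrac12\omega(w_1,y)-\tfrac12\omega(w_2,y),$$
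and this has the following consequences.

\begin{fact}\label{fact1}
\begin{itemize}
\item[(a)] Interchanging adjacent subwords $y,y'$ changes the height by $\pm\omega(y,y')$.
\item[(b)] Disjoint subwords with the same projection can be gathered at the position of one of them without decreasing the height.
\item[(c)] Let $p,p'$ be the projections of two prefixes. Inserting $s$ after the former and $s^{-1}$ after the latter changes the height by $\omega(p-p',s)$.
\end{itemize}
\end{fact}

For $v=(x,n)\in\Z^{r+1}$, let $F(v)$ be the set of heights of words with content $v$, and $Z(v)$ the number of positive elements of $F(v)$.
Since $F(-x,n)=-F(x,n)$,
\begin{equation}\label{eqsum}
\beta_S(n)=2\sum_{x}Z(x,n)+O(n^r).
\end{equation}

Set $B=\max_{s,t\in S}|\omega(s,t)|$.
Let $E$ be a positive integer divisible by every non-zero $\omega(s,t)$, and $M=2E$.
A {\it block} is a word whose projection is in $M\Z^r$.
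By Fact \ref{fact1}(a), moving a block inside a word preserves the height modulo $E$.

\subsection{Words with few syllables}

\begin{lem}\label{lemnormal}
There is $K_0$ such that for every word $w$, some word with at most $K_0$ syllables has content $\hat w$ and height in $z(w)+E\Z_{\geq0}$.
\end{lem}

\begin{proof}
Among the words with content $\hat w$ and height in $z(w)+E\Z_{\geq0}$, take one with the fewest syllables.
For each letter $s$, gather blocks $s^M$ by Fact \ref{fact1}(b).
This creates no new syllable, so we may assume that all but at most $|S|$ syllables are shorter than $M$.

Set $k_0=(2M)^{r+1}$ and $R=M(k_0+2)$.
By the pigeonhole principle, each word of length $k_0$ has a non-empty subword with content in $2M\Z^{r+1}$.
Such a subword has length at least $2M$.
If it meets only syllables shorter than $M$, then it contains a whole syllable.
Hence, if the number of syllables exceeds a constant, there are $R$ disjoint copies of one block $y=t_1\cdots t_k$, $k\leq k_0$, each of which contains a whole syllable.

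Gather these copies into $y^R$.
Write $z(y)=\kappa+\sum z(t_i)$, where $\kappa\in\frac12\Z$.
Replacing $y^R$ by a suitable one of $t_1^R\cdots t_k^R$ and $t_k^R\cdots t_1^R$ raises the height by $R^2|\kappa|-R\kappa\in E\Z_{\geq0}$.
In total we have removed at least $R$ syllables and added at most $k_0+1$.
This contradicts the minimality.
\end{proof}

\subsection{The limit shape}

Fix a palindromic sequence of letters $s_1,\dots,s_K$ which contains every sequence of at most $K_0+|S|$ letters as a subsequence.
For $a\in\Z_{\geq0}^K$, the word $w(a)=s_1^{a_1}\cdots s_K^{a_K}$ has content $Aa$ and height $z(a)=q(a)+\ell(a)$, where
$$Aa=\sum_ia_i\hat s_i,\qquad q(a)=\frac12\sum_{i<j}a_ia_j\,\omega(s_i,s_j),\qquad \ell(a)=\sum_ia_iz(s_i).$$
Note that $z(a)$ modulo $E$ depends only on $a$ modulo $M$.

Let $P$ be the convex hull of the projection of $S$, let $\|\cdot\|$ be the norm with unit ball $P$, and set $C=\{(x,n)\in\R^{r+1}\mid\|x\|\leq n\}$.
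For $v\in C$, define
$$Q(v)=\max\{q(a)\mid a\in\R_{\geq0}^K,\ Aa=v\}.$$
A vector attaining this maximum is called a {\it maximizer} for $v$.

The function $Q$ is homogeneous of degree $2$.
It is Lipschitz on bounded sets, since the polytope $\{a\geq0\mid Aa=v\}$ is a Lipschitz function of $v\in C$ by Hoffman's theorem \cite{hof}.
Reversing $a$ changes the sign of $q$, so $Q\geq0$.
An interior point of $C$ is a combination of all the $\hat s$ with positive coefficients, and interchanging two adjacent non-commuting letters in such a combination changes $q$.
Hence $Q>0$ in the interior.

\begin{lem}\label{lemrough}
\begin{itemize}
\item[(a)] $F(v)$ is empty unless $v=(x,n)\in C$, and its elements are at most $Q(v)+O(n)$.
\item[(b)] There is an integer $K_1$ such that if $\|x\|\leq n-K_1$, then $F(v)$ contains the height of every element of $\Gamma$ over $x$ with $|z|\leq Q(v)-O(n)$. In particular $Z(v)=Q(v)+O(n)$.
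\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{lemnormal}.
For (b), round down a maximizer for $(x,n-K_1)$ to an integer vector $a$.
The difference between $x$ and the projection of $w(a)$ lies in a finite set independent of $K_1$.
Choose $K_1$ so that $S^{K_1}$ contains $B+1$ consecutive elements over each point of this set.

Pass from $w(a)$ to its reverse by interchanging adjacent letters.
The height goes from $Q(v)+O(n)$ to $-Q(v)+O(n)$ in steps of size at most $B$.
Multiplying each intermediate word by the above $B+1$ elements, and padding with the identity, we obtain the claim.
\end{proof}

In particular, the rescaled balls converge to $\{(x,z)\mid x\in P,\ -Q(-x,1)\leq z\leq Q(x,1)\}$, which is therefore the unit ball of the asymptotic cone.

\section{Fibers of the ball}\label{sec3}

The goal of this section is the following two propositions.
Throughout, $v_j=(x_j,n_j)$ denotes a sequence in $C\cap\Z^{r+1}$ with $n_j\to\infty$.

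\begin{prop}\label{propint}
There are a positive integer $M'$, an open cone $\Omega\subset C$ of full measure, and a function $\Lambda$ on $\Omega\times(\Z/M'\Z)^{r+1}$ with the following properties.
\begin{itemize}
\item[(a)] If $v_j/n_j\to\xi\in\Omega$ and $v_j\equiv\bar v\pmod{M'}$, then
$$Z(v_j)=Q(v_j)+\Lambda(\xi,\bar v)n_j+o(n_j).$$
\item[(b)] The mean $\Lambda(\xi)$ of $\Lambda(\xi,(\bar x,\bar n))$ over $\bar x\in(\Z/M'\Z)^r$ does not depend on $\bar n$.
\end{itemize}
\end{prop}

For a facet $\Phi$ of $P$, let $L_\Phi\subset\Z^{r+1}$ be the group of rank $r$ generated by the contents of the letters over $\Phi$.

\begin{prop}\label{propbdry}
For each coset $\kappa$ of $L_\Phi$ in $\Z^{r+1}$, there is $\theta_\kappa\in[0,1]$ with the following property.
If $v_j\in\kappa$ and $v_j/n_j$ tends to a point $\xi$ in the relative interior of $\Phi\times\{1\}$, then
$$Z(v_j)=\theta_\kappa Q(\xi)n_j^2+o(n_j^2).$$
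\end{prop}

We begin by showing that progressions are filled almost up to the top.

\begin{lem}\label{lemfill}
Let $w_j$ be words of length $n_j\to\infty$ with boundedly many syllables, and assume $\liminf z(w_j)/n_j^2>0$.
Then $F(\hat w_j)$ contains every element of $z(w_j)+E\Z$ in an interval $(0,z(w_j)-o(n_j)]$.
\end{lem}

\begin{proof}
Passing to subsequences, we may assume $w_j=t_1^{a_{j1}}\cdots t_k^{a_{jk}}$ with fixed letters $t_i$, and $a_{ji}/n_j\to a_i$.
By the assumption on the heights, there are $i<i'$ with $a_i,a_{i'}>0$ and $\omega(t_i,t_{i'})\neq0$.
Choose them with $i'-i$ minimal.
Then each syllable between them either commutes with $t_i$ or has length $o(n_j)$.

Set $R=2MB$, and move a block $t_i^R$ to the beginning of the $i'$-th syllable.
The height changes by a multiple of $E$ of size $o(n_j)$, and the new word contains the block $u=t_i^Rt_{i'}^R$.
Rearranging the letters of $u$ subtracts any of the numbers $l\,\omega(t_i,t_{i'})$, $0\leq l\leq R^2$.
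Thus from any word containing $u$, we reach all heights of the same residue modulo $E$ in an adjacent interval of length $R^2$, always on the same side.

Cut the word into $u$, blocks of the form $t^M$, and boundedly many single letters.
Reverse the order of the blocks by interchanging adjacent pieces, one of which is always a block.
Each step changes the height by a multiple of $E$ of size at most $2RMB=R^2$.
The final height is $-z(w_j)+O(n_j)<0$.
Hence the intervals attached to the intermediate words cover the required range.
\end{proof}

Next we define $\Omega$ and $M'$.
For $I\subset\{1,\dots,K\}$, consider the linear space
$$V_I=\{a\in\R^I\mid\nabla q(a)\cdot b=0\text{ for all }b\in\R^I\cap\ker A\}.$$
A maximizer with support $I$ belongs to $V_I$.
If $a,a'\in V_I$ and $Aa=Aa'$, then
$$q(a)-q(a')=\tfrac12(\nabla q(a)+\nabla q(a'))\cdot(a-a')=0.$$
Call $I$ {\it full} if $AV_I=\R^{r+1}$.
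In that case $q=Q_I\circ A$ on $V_I$ for a quadratic form $Q_I$.

Let $\Omega$ be obtained from the interior of $C$ by removing the subspaces $AV_I$ with $I$ not full, and the quadrics $\{Q_I=Q_J\}$ for distinct forms $Q_I,Q_J$.
Let $M'$ be a multiple of $M$ such that $M'\Z^{r+1}\subset A(M\Z^I)$ for every full $I$.

Let $\xi\in\Omega$, and let $a^*$ be a maximizer for $\xi$ with support $I$.
Then $I$ is full.
On $\Omega$, the continuous function $Q$ takes one of the distinct values $Q_J$, so $Q=Q_I$ near $\xi$.
Therefore
$$G(a)=Q(Aa)-q(a)$$
agrees with a quadratic form on a conical neighborhood of $a^*$.
Moreover $G\geq0$ on $\R^K_{\geq0}$ and $G(a^*)=0$.
In particular, the coordinates of $\nabla G(a^*)$ indexed by $I$ vanish.

\begin{proof}[Proof of Proposition \ref{propint}]
For $\rho\in\frac12\Z/E\Z$, let $T_\rho(v)$ be the largest element of $F(v)$ in the class $\rho$, if there is one. Set
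$$\mathcal A_\rho=\{\alpha\in\{0,\dots,M'-1\}^K\mid A\alpha\equiv\bar v\ (\mathrm{mod}\ M'),\ z(\alpha)\in\rho\}.$$
By Lemma \ref{lemnormal}, if $T_\rho(v_j)$ exists, then it equals $z(a_j)$ for some $a_j\in\Z_{\geq0}^K$ with $Aa_j=v_j$. In this case $\mathcal A_\rho\neq\emptyset$.
We claim that whenever $\mathcal A_\rho\neq\emptyset$,
\begin{equation}\label{eqtop}
T_\rho(v_j)=Q(v_j)+\Lambda_\rho n_j+o(n_j),\qquad
\Lambda_\rho=\max_{a^*,\,\alpha}\bigl(\ell(a^*)-\nabla G(a^*)\cdot\alpha\bigr),
\end{equation}
where $a^*$ runs over the maximizers for $\xi$, and $\alpha$ over $\mathcal A_\rho$.

First we show the lower bound.
Fix $a^*$ with support $I$, and $\alpha\in\mathcal A_\rho$.
Since $I$ is full, there are $b_j\in V_I$ with $Ab_j=v_j-A\alpha$ and $b_j/n_j\to a^*$.
For large $j$ we have $G(b_j)=0$.
By the choice of $M'$, there are $b_j'\in M\Z^I$ with $Ab_j'=Ab_j$, and since $\R^I\cap\ker A$ is rational, we can take $b_j'-b_j$ bounded.
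Then $a_j=b_j'+\alpha$ is non-negative for large $j$, $Aa_j=v_j$, and $z(a_j)\in\rho$.
Furthermore
$$G(a_j)=n_j\nabla G(a^*)\cdot(a_j-b_j)+o(n_j)=n_j\nabla G(a^*)\cdot\alpha+o(n_j).$$
The lower bound follows from the identity
\begin{equation}\label{eqheight}
z(a_j)=Q(v_j)+\ell(a_j)-G(a_j).
\end{equation}

For the upper bound, take $a_j$ with $Aa_j=v_j$ and $z(a_j)=T_\rho(v_j)$.
Passing to subsequences, we may assume that $a_j/n_j\to a^*$ and $a_j\equiv\alpha\pmod{M'}$ with $\alpha\in\mathcal A_\rho$.
By the lower bound, $a^*$ is a maximizer for $\xi$.
Since $a_j-\alpha$ is non-negative, $G(a_j-\alpha)\geq0$, and hence
$$G(a_j)\geq G(a_j)-G(a_j-\alpha)=n_j\nabla G(a^*)\cdot\alpha+o(n_j).$$
Together with (\ref{eqheight}), this proves (\ref{eqtop}).

By Lemma \ref{lemrough}(b), $F(v_j)$ meets exactly $E$ classes $\rho$ for large $j$.
Applying Lemma \ref{lemfill} to each of them, we obtain
\begin{equation}\label{eqZT}
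Z(v_j)=\frac1E\sum_\rho T_\rho(v_j)+o(n_j).
\end{equation}
Thus (a) holds with $\Lambda(\xi,\bar v)=\frac1E\sum_\rho\Lambda_\rho$.

It remains to show (b).
Write $\xi=(x,1)$, take a maximizer $a^*$, let $i$ be the largest index in its support, and set $s=s_i$.
Since $\partial_iG(a^*)=0$,
$$\nabla Q(\xi)\cdot\hat s=\partial_iq(a^*)=\tfrac12\omega(x,s).$$
Hence $Q(v_j+\hat s)=Q(v_j)+\frac12\omega(x_j,s)+o(n_j)$.
On the other hand, right multiplication by $s$ gives
$$F(v_j)+\tfrac12\omega(x_j,s)+z(s)\subset F(v_j+\hat s).$$
By (\ref{eqZT}), it follows that $\Lambda(\xi,\bar v+\hat s)\geq\Lambda(\xi,\bar v)$ for every $\bar v$.
Since $\bar v$ ranges over a finite group, equality holds.
The last coordinate of $\hat s$ is $1$, so this proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propbdry}]
Choose $v_\kappa\in\kappa$ for which $F(v_\kappa)$ meets the largest number of classes modulo $E$, and denote this number by $\theta_\kappa E$.
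The upper bound follows from Lemma \ref{lemrough}(a).

For the lower bound, we may assume $\theta_\kappa Q(\xi)>0$.
Let $J$ be the set of $i$ such that $s_i$ lies over $\Phi$.
Every $a\geq0$ with $Aa=\xi$ is supported in $J$.
As $\xi$ is in the relative interior, the vectors with support exactly $J$ are dense among them.
Take such an $a$ with $q(a)>0$.

Since $v_j-v_\kappa\in A\Z^J$, for large $j$ there are $a_j\in\Z_{\geq0}^J$ with $Aa_j=v_j-v_\kappa$ and $a_j/n_j\to a$.
By Lemma \ref{lemfill}, $F(v_j-v_\kappa)$ contains a whole class modulo $E$ within $(0,q(a)n_j^2-o(n_j^2)]$.
Multiplication by the words of content $v_\kappa$ shifts heights by $O(n_j)$, and produces $\theta_\kappa E$ distinct classes.
Hence $Z(v_j)\geq\theta_\kappa q(a)n_j^2-o(n_j^2)$.
Finally let $q(a)$ tend to $Q(\xi)$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

Let $\sigma$ be the measure on $\partial P$ whose restriction to each facet is the Lebesgue measure normalized by the lattice points in its affine hull.

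\begin{lem}\label{lemEM}
For every Lipschitz function $f$ on $P$,
$$\sum_{x\in nP\cap\Z^r}f(x/n)=n^r\int_Pf+\frac{n^{r-1}}2\int_{\partial P}f\,d\sigma+o(n^{r-1}).$$
\end{lem}

\begin{proof}
For smooth $f$, these are the first two terms of the Euler--Maclaurin expansion on a lattice polytope \cite{tat}.
In general, extend $f$ to a compactly supported Lipschitz function on $\R^r$, and fix $p$ with $r<p<\infty$.
Apply Morrey's inequality on the cubes of side $1/n$ centered at the points $x/n$, and sum with H\"older's inequality. This gives
$$\Bigl|\sum_{x\in nP\cap\Z^r}f(x/n)-n^r\int_Pf\Bigr|\leq C_0\,n^{r-1}\bigl(\|\nabla f\|_{L^p}+\|f\|_{L^\infty}\bigr),$$
with $C_0$ independent of $f$ and $n$.
The mollifications of $f$ converge to $f$ in the norm on the right, so the lemma follows from the smooth case.
\end{proof}

For a facet $\Phi$, let $p_\Phi$ be the linear function equal to $1$ on $\Phi$.
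The function $n-p_\Phi(x)$ is constant on each coset of $L_\Phi$, and it takes a value in $[0,K_1)$ on a finite set $\mathcal K_\Phi$ of cosets.
Since $L_\Phi$ contains a vector with last coordinate $1$, each coset meets each hyperplane $\R^r\times\{n\}$, $n\in\Z$, in a translate of one and the same lattice of rank $r-1$.
Let $\iota_\Phi$ be its covolume with respect to $\sigma$, and set
$$\tau_\Phi=1+\frac2{\iota_\Phi}\sum_{\kappa\in\mathcal K_\Phi}(\theta_\kappa-1).$$
The following is a precise statement of Theorem \ref{thm1}.

\begin{thm}\label{thmneo}
We have $\beta_S(n)=c_dn^d+c_{d-1}n^{d-1}+o(n^{d-1})$, where
$$c_d=2\int_PQ(x,1)\,dx,\qquad
c_{d-1}=2\int_P\Lambda(x,1)\,dx+\sum_\Phi\tau_\Phi\int_\Phi Q(x,1)\,d\sigma.$$
\end{thm}

\begin{proof}
By (\ref{eqsum}), it suffices to expand
$$\sum_xZ(x,n)=\sum_{\|x\|\leq n}Q(x,n)+\sum_{\|x\|\leq n-K_1}(Z-Q)(x,n)+\sum_{n-K_1<\|x\|\leq n}(Z-Q)(x,n).$$
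Since $Q(x,n)=n^2Q(x/n,1)$, Lemma \ref{lemEM} shows that the first sum is
$$n^d\int_PQ(x,1)\,dx+\frac{n^{d-1}}2\int_{\partial P}Q(x,1)\,d\sigma+o(n^{d-1}).$$

In the second sum, each term is $O(n)$ by Lemma \ref{lemrough}(b).
Average $(Z-Q)/n$ over boxes of side $M'$, and regard the result as a step function of $x/n$.
By Proposition \ref{propint}, it converges to $\Lambda(\cdot,1)$ almost everywhere on $P$.
By dominated convergence, the second sum is $n^{d-1}\int_P\Lambda(x,1)\,dx+o(n^{d-1})$.

The third sum has $O(n^{r-1})$ terms, each of which is $O(n^2)$.
For large $n$, those with $x/n$ within $\varepsilon$ of a face of codimension two contribute $O(\varepsilon n^{d-1})$.
We sort the other terms by the facet $\Phi$ and the coset $\kappa\in\mathcal K_\Phi$, apply Proposition \ref{propbdry}, and let $\varepsilon\to0$.
Then the third sum is
$$n^{d-1}\sum_\Phi\sum_{\kappa\in\mathcal K_\Phi}\frac{\theta_\kappa-1}{\iota_\Phi}\int_\Phi Q(x,1)\,d\sigma+o(n^{d-1}).$$
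Adding the three sums completes the proof.
\end{proof}

\begin{rmk}
The unit sphere of the asymptotic cone consists of two graphs over $P$, and vertical walls over the facets.
The two parts of $c_{d-1}$ are integrals over these two kinds of pieces.
In this sense $c_{d-1}$ is a weighted surface area.
\end{rmk}

\section{Oscillation of the third coefficient}\label{sec5}

In this section we prove Theorem \ref{thm2}.
Set $D=m^2$ and $k=(D+3)/2$.
Then $D\geq25$ and $D\equiv1\pmod{12}$, so $k$ is even and coprime to $3$.

\subsection{The generating sets}

We use the coordinates $\R^2\times\R$ with $\omega(x,y)=\frac13(x_1y_2-x_2y_1)$.
Consider the vectors
$$e_0=0,\quad e_1=(3,0),\quad e_2=(k,k),\quad e_3=(0,3),\quad e_{i+3}=-e_i\quad(i=1,2,3),$$
regarded also as group elements of height $0$.
The vectors $e_1,\dots,e_6$ are the vertices of a convex hexagon $P$ in counterclockwise order, and
$$\omega(e_1,e_2)=\omega(e_2,e_3)=k,\qquad\omega(e_3,e_4)=3.$$
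They span the lattice $L=\{x\in\Z^2\mid x_1\equiv x_2\ (\mathrm{mod}\ 3)\}$, on which $\omega$ is unimodular.
The relations among $e_1,e_2,e_3$ are generated by $ke_1+ke_3=3e_2$, and $e_1^ke_3^ke_2^{-3}$ has integral height $3k^2/2$.
Hence $S_0=\{e_0,\dots,e_6\}$ generates a group $\Gamma_0\cong H_3(\Z)$ with center $\{0\}\times\Z$.

Put $\phi(x)=\omega(x,e_3-e_1)=x_1+x_2$, and take $g\in\Gamma_0$ over $(2,-1)$.
As $\phi(2,-1)=1$, the elements $g$ and $e_1^{-1}e_3$ generate $\Gamma_0$.
Let $t$ be the $D$-th root of $e_1^{-1}e_3$, and
$$\Gamma=\langle g,t\rangle\cong H_3(\Z).$$
The center of $\Gamma$ is $\{0\}\times\frac1D\Z$.
The projection $\tau=(e_3-e_1)/D$ of $t$ has order $D$ modulo $L$, and the height of $t$ is $-\frac3{2D}$.
For an integer $h\geq kD$, define a symmetric generating set of $\Gamma$ by
$$S_h=S_0\cup\left\{(\pm\tau,\,l/D)\ \Big|\ l\in\Z+\tfrac12,\ |l|<h\right\}.$$
We call the letters over $\pm\tau$ {\it short}, and write $\beta_h=\beta_{S_h}$.
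In what follows $h$ ranges over a finite set, and $n$ is large depending on this set.

Let $F_0(v)$ be the set of heights of words in $S_0$ with content $v$, and $U_h(v)$ the largest height of a word in $S_h$ with content $v$ which contains a short letter.
Set
$$\nu_h(v)=D\bigl(U_{h+1}(v)-U_h(v)\bigr),\qquad J_h(v)=\#\bigl(F_0(v)\cap(U_h(v),U_{h+1}(v)]\bigr).$$
If no word with content $v$ contains a short letter, we set $\nu_h(v)=J_h(v)=0$.

\begin{lem}\label{lemdiff}
We have
\begin{equation}\label{eqdiff}
\beta_{h+1}(n)-\beta_h(n)=2\sum_{x}\nu_h(x,n)-2\sum_{x\in L}J_h(x,n).
\end{equation}
Moreover $\nu_h$ is non-decreasing in $h$, and $0\leq\nu_h\leq2D$ and $0\leq J_h\leq2$ for large $n$.
\end{lem}

\begin{proof}
The height of a word is the signed area enclosed by its projected path and the chord, plus the heights of its letters.
Reversal changes the sign of the area, and interchanging adjacent letters changes it by at most $k$.
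The height of a short letter can be varied over a range of length at least $k$.
Hence the words containing a short letter represent all elements over $x$ with $|z|\leq U_h$.
The set $F_0(v)$ is symmetric as well, so the ball contains exactly
$$2DU_h+1+2\#\{z\in F_0(v)\mid z>U_h\}$$
elements over $x$. This gives (\ref{eqdiff}).

The function $h\mapsto DU_h$ is a maximum of affine functions, whose slopes are the numbers of short letters.
So it remains to show that a word attaining $U_h$ has at most $2D$ short letters.

Its projected path has diameter at least $cn$ for some $c>0$.
This is clear if $\|x\|\geq n/2$.
Otherwise there is room for a commutator of length about $n/4$, so that $U_h$ has order $n^2$, which again forces the claim.
Suppose there are more than $2D$ short letters.
Gather $D$ of them with the same projection, and replace them by $e_4e_3$ or its inverse.
This lowers the height by at most $O(1)$, and saves $D-2$ letters.
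By Fact \ref{fact1}(c), inserting one of the pairs $e_1,e_4$ and $e_3,e_6$ then raises the height by an amount of order $n$.
This is a contradiction.
\end{proof}

\subsection{Optimal words in $S_0$}

The {\it width} of a word is the difference between the largest and the smallest value of $\phi$ on its prefixes.
Suppose $x$ is not parallel to any of $e_1,e_2,e_3$.
For $a=(a_0,\dots,a_6)\geq0$ with content $\sum a_i\hat e_i=(x,n)$, let $\Pi(a)$ be the counterclockwise convex polygon with sides $a_ie_i$ and $-x$, where the last one runs from $x$ to $0$.
In this section $q(a)$ denotes its area with respect to $\omega$.
It is a quadratic form in $a$ as long as $x$ stays between two consecutive $e_i$.

Among closed polygons with given side vectors, the convex counterclockwise one has the largest signed area and the largest width.
Hence among words with $a_i$ letters $e_i$, the one following $\partial\Pi(a)$ has both the largest height $q(a)$ and the largest width
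$$W(a)=\frac12\Bigl(\sum_ia_i|\phi(e_i)|+|\phi(x)|\Bigr).$$
Since $|\phi(e_i)|\equiv3\pmod D$ for $1\leq i\leq6$, we have for integral $a$
\begin{equation}\label{eqW}
2W(a)\equiv3(n-a_0)+|\phi(x)|\pmod D.
\end{equation}
Call an integer vector $a\geq0$ {\it optimal} if it maximizes $q+W/D$ among those with the same content.
In view of (\ref{eqW}), we need to know $a_0$ for optimal vectors.

We recall the solution of the real problem, which goes back to Busemann \cite{bus} (see also \cite{dm}).
Let $\xi=(x,1)$ with $x$ as above and in the interior of $P$.
By the Brunn--Minkowski inequality and its equality case, $\sqrt q$ is concave on the set of vectors with content $\xi$, and it has a unique maximum point $a^*$.
We call $e_i$ {\it active} if $a_i^*>0$.
We have
$$\partial_iq(a)=\max_{p\in\Pi(a)}\omega(p,e_i)-\tfrac12\omega(x,e_i).$$
Thus $a^*$ is characterized by the Lagrange condition: there are $o\in\R^2$ and $\Theta\in\R$ such that
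$$\mu_i=\Theta-\max_{p\in\Pi(a^*)}\omega(p-o,e_i)$$
is non-negative for all $i$, and zero for active $e_i$.
Then $\nabla q(a^*)\cdot b=-\mu\cdot b$ for every $b$ with zero content.

Geometrically, $\Theta>0$ and the path from $0$ to $x$ is an arc of the boundary of the hexagon $o+\Theta\mathcal I$, where
$$\mathcal I=\{p\mid |p_1|\leq1,\ |p_2|\leq1,\ |p_1-p_2|\leq3/k\}.$$
For $\xi$ outside finitely many planes, this arc uses at least three sides, and its endpoints are not vertices.
Then $\mu_i>0$ for all inactive letters, and $\mu_0=\Theta$.

Let $\mathcal C$ be the quotient of $L\times\Z$ by the contents of the active letters.
It is cyclic, generated by the class of $\hat e_0$.
Suppose first that exactly three letters are active.
By the relation $ke_1+ke_3=3e_2$, the order $D'$ of $\mathcal C$ is $D$ if these are $e_1,e_2,e_3$ or $e_4,e_5,e_6$, and is $3$ otherwise.
The three inactive letters other than $e_0$ are the inverses of the active ones, so they have class $2\in\Z/D'\Z$.
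Let $\mu_*$ be the least of their multipliers.

The multiplier of the inverse of an active letter $e$ is $2\Theta$ minus the oscillation of $\omega(\cdot,e)$ on $\Pi(a^*)$.
Therefore $\mu_*<2\Theta$.
Moreover $\mu_*$ strictly decreases when both ends of the arc are prolonged with $\Theta$ fixed, so $(D'+1)\mu_*\neq2\Theta$ for almost every $\xi$.

If at least four letters are active, then two of them are mutually inverse.
Hence the order $D'$ of $\mathcal C$ is odd and divides $2$, that is, $D'=1$.

We call $\xi$ {\it generic} if it avoids the null sets above and $\phi(x)\neq0$.
We say that $v=(x,n)$ is {\it near} $\xi$ if $n$ is large and $v/n$ is close to $\xi$.

\begin{lem}\label{lemzero}
Let $v\in L\times\Z$ be near a generic $\xi$, let $j\in\{0,\dots,D'-1\}$ be its class in $\mathcal C$, and let $a$ be optimal with content $v$.
Then $a_0=1$ if $j$ is odd and $(D'+1)\mu_*>2\Theta$, and $a_0=0$ otherwise.
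\end{lem}

\begin{proof}
Rounding as in Lemma \ref{lemrough} shows that $q(a)$ is within $O(n)$ of the real maximum.
Hence $a/n$ is close to $a^*$.
A bounded change of the inactive coordinates which preserves their total class in $\mathcal C$ can be completed, using the active coordinates, to a bounded vector $b$ with zero content.
Adding $b$ changes $q+W/D$ by $-n\,\mu\cdot b+o(n)$.
Therefore the inactive coordinates of $a$ are less than $D'$, and they minimize $\sum\mu_ia_i$ in the class $j$.

If $D'=1$, this gives $a_0=0$.
Otherwise we minimize $a_0\Theta+i\mu_*$ subject to $a_0+2i\equiv j\pmod{D'}$.
Since $\mu_*<2\Theta$, we have $a_0\leq1$.
For even $j$, the minimum is at $(a_0,i)=(0,j/2)$.
For odd $j$, the two candidates are $(1,(j-1)/2)$ and $(0,(j+D')/2)$, and comparing them gives the lemma.
\end{proof}

\begin{lem}\label{lemJ}
Let $(x,n)\in L\times\Z$ be near a generic $\xi$, and let $a$ be optimal with content $(x,n-2)$.
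Then $J_h(x,n)=1$ if $W(a)+2h\equiv0$ or $-1\pmod D$, and $J_h(x,n)=0$ otherwise.
\end{lem}

\begin{proof}
Take a word attaining $U_h(x,n)$.
Its height has order $n^2$, so its width $W$ has order $n$.
By Fact \ref{fact1}(c), the largest gain from inserting two opposite short letters is $W/D+O(1)$.
Since $\phi=\omega(\cdot,e_3)-\omega(\cdot,e_1)$, one of the pairs $e_1,e_4$ and $e_3,e_6$ gains at least $W/2$.

If $D$ short letters had the same projection, we could replace them by two letters as in Lemma \ref{lemdiff}, and then insert two opposite short letters to get a higher word.
So each of $\pm\tau$ occurs less than $D$ times.
Since $x\in L$, they occur equally often.
If they occurred at least twice each, we could delete one pair and insert $e_1,e_4$ or $e_3,e_6$, gaining $W/2-W/D-O(1)>0$.
Hence there are exactly two short letters, and
\begin{equation}\label{eqU}
U_h(x,n)=q(a)+\frac{W(a)+2h-1}D.
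\end{equation}

We have $F_0(x,n)\subset q(a)+\Z$.
We claim that $F_0(x,n)$ contains every positive element of $q(a)+\Z$ up to $q(a)+W(a)/3$.
By (\ref{eqU}), the lemma follows from this claim.

Take the word following $\partial\Pi(a)$, and insert the better of the pairs $e_1,e_4$ and $e_3,e_6$, within a bounded distance of the best positions.
The height is now at least $q(a)+W(a)/2-O(1)$.
One of $e_2,e_5$ is active, and sliding one such letter into an adjacent long syllable changes the height in steps of $k$.
Independently, we can change the height in steps of $3$.
Indeed, if both $e_3,e_4$ or both $e_6,e_1$ are active, we slide a letter across their corner.
Otherwise the active letters are $e_1,e_2,e_3$ or $e_4,e_5,e_6$.
Then one of the inserted letters stands near the outer end of a long syllable of a letter with which its $\omega$-product is $\pm3$, and we slide it along that syllable.

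Since $k$ is coprime to $3$, we obtain words of height at least $q(a)+W(a)/2-O(1)$, with boundedly many syllables, in every class of $q(a)+\Z$ modulo $3k$.
Lemma \ref{lemfill} for $(\Gamma_0,S_0)$, with $E=3k$, proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $\lambda$ be a primitive $D$-th root of unity, and $\eta=\lambda^3$, which is also primitive.
For $x\in L$, define $j=j(x,n)\in\{0,\dots,D-1\}$ by
$$3j\equiv3(n-2)-|\phi(x)|\pmod D.$$
Let $H$ be a multiple of $D$, and let $\sum_h$ denote the sum over $kD\leq h<kD+H$.
Near a generic $\xi$, Lemma \ref{lemJ} and (\ref{eqW}) give
\begin{equation}\label{eqfourier}
\frac1H\sum_h\lambda^{4h}J_h(x,n)=\frac{1+\lambda^{-2}}D\,\lambda^{-2W(a)}=\frac{1+\lambda^{-2}}D\,\eta^{-2(n-2)}\,\eta^{j+a_0}.
\end{equation}

We compute the local mean of $\eta^{j+a_0}$ over $x\in L$, with $n$ fixed.
Since $\phi(L)=\Z$, the number $j$ is equidistributed on each coset of $3L$.
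If $D'\in\{1,3\}$, then $a_0$ is constant on these cosets by Lemma \ref{lemzero}, so the mean is zero.
If $D'=D$, then $j$ is the class of $(x,n-2)$ in $\mathcal C$.
In this case the mean is zero if $(D+1)\mu_*<2\Theta$, and otherwise it is
$$\frac{\eta-1}D\left(\eta+\eta^3+\cdots+\eta^{D-2}\right)\neq0.$$

The last case occurs on a set of $\xi$ of positive area.
To see this, consider an arc of $\partial\mathcal I$ consisting of the side in the direction $e_2$ and small parts of its two neighbors.
After translation and scaling, it satisfies the Lagrange condition.
As the two small parts shrink, $\mu_4/\Theta$ and $\mu_6/\Theta$ tend to $3/k$, and $\mu_5/\Theta$ tends to $2$.
Finally $(D+1)\cdot3/k=6(k-1)/k>2$.

Since $J_h$ is bounded, we can sum (\ref{eqfourier}) over $x$ by dominated convergence. We obtain
$$\frac1H\sum_h\lambda^{4h}\sum_{x\in L}J_h(x,n)=\gamma\,\eta^{-2n}n^2+o(n^2),$$
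with a constant $\gamma\neq0$ independent of $H$.
On the other hand, $\nu_h$ is monotone in $h$ and bounded by $2D$.
By Abel summation, $|\sum_h\lambda^{4h}\nu_h(x,n)|$ is bounded by a constant depending only on $D$.
Thus (\ref{eqdiff}) yields
\begin{equation}\label{eqfinal}
\limsup_{n\to\infty}\Bigl|\frac1H\sum_h\lambda^{4h}\,\frac{\beta_{h+1}(n)-\beta_h(n)}{n^2}+2\gamma\,\eta^{-2n}\Bigr|\leq\frac{C_D}H,
\end{equation}
where $C_D$ depends only on $D$.

Let $c_{2,h}(n)$ be the coefficient of $n^2$ in (\ref{eqquasi}) for $S_h$, and $\gamma_h$ the mean of the periodic function $c_{2,h}(n)\eta^{2n}$.
By Lemma \ref{lemdiff}, $\beta_{h+1}-\beta_h=O(n^2)$, so
$$\frac{\beta_{h+1}(n)-\beta_h(n)}{n^2}=c_{2,h+1}(n)-c_{2,h}(n)+o(1).$$
Multiplying (\ref{eqfinal}) by $\eta^{2n}$ and averaging over $n$, we get
$$\Bigl|\frac1H\sum_h\lambda^{4h}(\gamma_{h+1}-\gamma_h)+2\gamma\Bigr|\leq\frac{C_D}H.$$
For large $H$, this forces $\gamma_h\neq0$ for some $h$.
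Since $\eta^2$ is a primitive $D$-th root of unity, every period of this $c_{2,h}$ is a multiple of $D=m^2$.
This completes the proof of Theorem \ref{thm2}.\qed

\end{document}
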